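\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs for twins in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
How many vertices must be deleted from a graph before it can be cut into two halves that induce equally many edges? Such halves are called \emph{twins}, and $t(G)$ denotes the largest possible number of vertices in a half. Axenovich, Martin and Ueckerdt proved that $t(G)\geq n/2-10\sqrt{e}\lg n$ for a graph with $n$ vertices and $e\geq 1$ edges, and that $t(G)\geq\lceil n/2\rceil-1$ for a forest. We derive both theorems from one greedy lemma. The proofs are short and self-contained, and the first gives the stronger bound $t(G)\geq n/2-3\sqrt{e\lg 4e}$.
\end{abstract}

\section{Introduction}
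\label{sec:intro}

Let $G$ be a graph. Disjoint vertex sets $A$ and $B$ are \emph{twins} if $|A|=|B|$ and the subgraphs induced by $A$ and by $B$ have equally many edges. The twins are \emph{perfect} if $A\cup B=V(G)$. We write $t(G)$ for the maximum of $|A|$ over all twins in $G$, and $\lg$ for the binary logarithm.

The study of $t(G)$ was initiated by Caro and Yuster~\cite{CY}. They showed that $t(G)=n/2-o(n)$ for $n$-vertex graphs with at most $n^{2-\alpha}$ edges, where $\alpha>0$ is fixed, and constructed graphs with $t(G)\leq n/2-\Omega(\log\log n)$. Ben-Eliezer and Krivelevich~\cite{BK} treated random graphs. Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS} later proved that $t(G)=n/2-o(n)$ for all graphs. Their asymptotic theorem does not contain the following two explicit bounds, which are the subject of this note.

\begin{theorem}[Axenovich, Martin and Ueckerdt~\cite{AMU}]\label{thm:old}
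Every graph $G$ with $n$ vertices and $e\geq 1$ edges satisfies
$t(G)\geq \frac n2\left(1-\frac{20\sqrt e\lg n}{n}\right)$.
\end{theorem}

\begin{theorem}[Axenovich, Martin and Ueckerdt~\cite{AMU}]\label{thm:forest}
Every forest $G$ with $n$ vertices satisfies $t(G)\geq\lceil n/2\rceil-1$.
\end{theorem}

The assumption $e\geq1$ is implicit in~\cite{AMU}, and is needed because of edgeless graphs of odd order. Stars show that Theorem~\ref{thm:forest} is sharp.

In~\cite{AMU}, Theorem~\ref{thm:old} rests on a discrepancy theorem for induced subgraphs, obtained by repeatedly extracting vertex sets with equal degree sums. The remaining error is then cancelled with an induced matching. Theorem~\ref{thm:forest} is proved by an induction that maintains a six-part invariant through more than ten recoloring cases. We avoid all of these steps by deleting vertices so that a single greedy pass splits the rest exactly.
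\begin{itemize}
\item For Theorem~\ref{thm:old}, we create a few isolated vertices and vertices of degrees $1,2,4,\ldots$. This gives Theorems~\ref{thm:degree} and~\ref{thm:size} below.
\item For Theorem~\ref{thm:forest}, we show that in a forest of odd order it suffices to delete a vertex that is adjacent to the most leaves.
\end{itemize}

\begin{theorem}\label{thm:degree}
Let $D$ be a positive integer. Every graph $G$ with $n$ vertices and maximum degree at most $D$ satisfies $t(G)\geq n/2-D\lceil\lg 2D\rceil$.
\end{theorem}

\begin{theorem}\label{thm:size}
Every graph $G$ with $n$ vertices and $e\geq1$ edges satisfies $t(G)\geq n/2-3\sqrt{e\lg 4e}$.
\end{theorem}

Theorem~\ref{thm:size} implies Theorem~\ref{thm:old}. Indeed, $n\geq2$ and $4e\leq 2n^2\leq n^3$, so
$$3\sqrt{e\lg 4e}\leq 6\sqrt{e\lg n}\leq 10\sqrt e\lg n.$$

Section~\ref{sec:prelim} contains the greedy lemma and describes its origins. Theorems~\ref{thm:degree} and~\ref{thm:size} are proved in Section~\ref{sec:size}, and Theorem~\ref{thm:forest} in Section~\ref{sec:forest}. The proofs use no results from other papers.

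\section{Preliminary and known results}
\label{sec:prelim}

When the graph is understood, $d(v)$ is the degree of a vertex $v$, and $N[v]$ consists of $v$ and its neighbors. For a vertex set $A$, let $d(A)$ be the sum of the degrees in $A$ and $e(A)$ the number of edges inside $A$. The maximum degree of a graph $H$ is $\Delta(H)$, and a \emph{leaf} is a vertex of degree exactly $1$. The \emph{gap} of a pair of vertices $\{u,v\}$ is $|d(u)-d(v)|$.

The next lemma is a variant of the gadget lemma in~\cite[Section~3]{BKNS}, with the same greedy proof. There, suitable pairs are produced by deleting vertices at random. Pairs of gap $1$ were used for balancing already in~\cite{AMU}, where the technique is traced to~\cite{BK}. Condition~\eqref{eq:gaps} is familiar from Brown's criterion for complete sequences~\cite{Brown}. Our contribution lies in the constructions of the pairs in Sections~\ref{sec:size} and~\ref{sec:forest}.

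\begin{lemma}\label{lem:pairs}
Suppose that the vertex set of a graph $H$ is partitioned into pairs with gaps $g_1,\ldots,g_h$ such that
\begin{equation}\label{eq:gaps}
g_i\leq 1+g_1+\cdots+g_{i-1}\qquad\text{for } i=1,\ldots,h.
\end{equation}
Then $H$ has perfect twins.
\end{lemma}

\begin{proof}
Let $s_i=1+g_1+\cdots+g_i$. Start with $A=B=\emptyset$ and split the pairs between $A$ and $B$ in the order $h,h-1,\ldots,1$. Each time, give the vertex of larger degree to the set with the smaller degree sum, breaking ties arbitrarily. If $x=|d(A)-d(B)|$ is at most $s_i$ before the $i$th pair is split, then afterwards
$$|d(A)-d(B)|=|x-g_i|\leq\max\{s_i-g_i,\,g_i\}=s_{i-1}.$$
So at the end $|A|=|B|$ and $|d(A)-d(B)|\leq s_0=1$. Every edge between $A$ and $B$ contributes $1$ to both degree sums, so $d(A)-d(B)=2(e(A)-e(B))$. Hence $e(A)=e(B)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:degree} and~\ref{thm:size}}
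\label{sec:size}

Two of the devices below, isolating vertices by deleting their neighbors and discarding vertices of large degree, also appear in~\cite{AMU}, where the outline of the argument is credited to~\cite{CY}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $k=\lceil\lg 2D\rceil$, so that $D\leq 2^{k-1}$. We may assume that $n>2kD\geq k(D+1)$. Greedily choose $k$ independent vertices $z_0,\ldots,z_{k-1}$ and delete all their neighbors. The vertices $z_j$ are now isolated. Next, perform the following step for $i=0,1,\ldots$, always taking degrees and neighborhoods in the current graph.

\medskip
\noindent\textbf{Step $i$.} We already have vertices $v_j$ with $d(v_j)=2^j$ for $0\leq j<i$. If all degrees are at most $2^i$, set $m=i$ and stop. Otherwise choose a vertex $v_i$ with $d(v_i)>2^i$, and reduce its degree to exactly $2^i$ by deleting neighbors of $v_i$ that lie outside $P=\bigcup_{j<i}N[v_j]$.
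\medskip

This is possible. For $j<i$, the set $N[v_j]$ has $2^j+1$ elements, and one of them is not a neighbor of $v_i$: namely $v_i$ itself if $v_iv_j$ is an edge, and $v_j$ if it is not. Thus $v_i$ has at most $\sum_{j<i}2^j<2^i$ neighbors in $P$. Since no vertex of $P$ is deleted, the earlier vertices $v_j$ survive and keep their degrees.

As $D\leq2^{k-1}$, we stop with $m\leq k-1$. If the number of remaining vertices is odd, delete the isolated vertex $z_{k-1}$. Call the resulting graph $H$. In total we have deleted at most $kD+(k-1)D+1\leq 2kD$ vertices.

Form the pairs $\{v_i,z_i\}$ for $0\leq i<m$, and then pair the other vertices of $H$ arbitrarily. The first $m$ gaps are $1,2,\ldots,2^{m-1}$, and every later gap is at most $\Delta(H)\leq 2^m$. So~\eqref{eq:gaps} holds. By Lemma~\ref{lem:pairs}, $H$ has perfect twins, and $t(G)\geq n/2-kD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
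Let $L=\lg 4e$ and $D=\lceil\sqrt{e/L}\,\rceil$. Since $2\leq L\leq 4e$, we have $D\leq e$ and $D\leq2\sqrt{e/L}$. In particular, $\lceil\lg 2D\rceil\leq\lg 4D\leq L$. At most $2e/D$ vertices have degree larger than $D$. Deleting them and applying Theorem~\ref{thm:degree} gives
\[
t(G)\geq\frac n2-\frac eD-DL\geq\frac n2-3\sqrt{eL}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:forest}}
\label{sec:forest}

If $n$ is even, then deleting any vertex leaves $\lceil n/2\rceil$ unchanged. So we may assume that $n$ is odd. Let $v$ be a vertex of $G$ adjacent to the largest number of leaves, say to $\ell$ of them. We show that $H=G-v$ has perfect twins.

Define the \emph{weight} of a vertex $u$ of $H$ to be $|d(u)-1|$, where degrees are taken in $H$. List the non-leaves of $H$, including the isolated vertices, as $u_1,\ldots,u_r$, so that their weights satisfy $1\leq g_1\leq\cdots\leq g_r$. We claim that
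\begin{equation}\label{eq:forest}
g_i\leq i\qquad\text{for } i=1,\ldots,r.
\end{equation}

To see this, we may assume that $g=g_i\geq2$, so $d(u_i)=g+1$. Root every component of $G$, taking $v$ as one of the roots. Among the vertices whose degree in $H$ exceeds $g$, let $u$ be one farthest from its root. Then $u$ has at least $g$ children. These are distinct from $v$ and not adjacent to $v$, so they have the same degrees in $G$ and in $H$. By the choice of $u$, each of them has degree at most $g$. By the choice of $v$, at most $\ell$ of them are leaves. Hence $H$ has at least $g-\ell$ vertices with degrees in $\{2,\ldots,g\}$. It also has at least $\ell$ isolated vertices, namely the leaves of $G$ adjacent to $v$. Altogether, at least $g$ non-leaves have weight less than $g$. They all precede $u_i$, which proves~\eqref{eq:forest}.

Let $p$ be the number of leaves of $H$. Then $\Delta(H)\leq p$, because paths leaving a vertex of a forest along different edges extend to different leaves. Let $q=\min\{p,r\}$. Pair $u_1,\ldots,u_q$ with distinct leaves, and then pair the other vertices of $H$ arbitrarily. The first $q$ gaps are $g_1,\ldots,g_q$. They are positive and satisfy~\eqref{eq:forest}, so they satisfy~\eqref{eq:gaps}. If $q=r$, then every later pair consists of two leaves and has gap $0$. If $q=p$, then every later gap is at most $\Delta(H)\leq q\leq g_1+\cdots+g_q$. In either case Lemma~\ref{lem:pairs} gives perfect twins in $H$, and $t(G)\geq(n-1)/2=\lceil n/2\rceil-1$. \hfill$\Box$

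\begin{thebibliography}{9}

\bibitem{AMU}
M.~Axenovich, R.~Martin and T.~Ueckerdt, Twins in graphs, \emph{European J. Combin.} \textbf{39} (2014), 188--197; arXiv:1303.5626.

\bibitem{BK}
I.~Ben-Eliezer and M.~Krivelevich, Perfectly balanced partitions of smoothed graphs, \emph{Electron. J. Combin.} \textbf{16} (2009), Note 14.

\bibitem{BKNS}
B.~Bollob\'as, T.~Kittipassorn, B.~Narayanan and A.~Scott, Disjoint induced subgraphs of the same order and size, \emph{European J. Combin.} \textbf{49} (2015), 153--166; arXiv:1312.1680.

\bibitem{Brown}
J.~L.~Brown, Jr., Note on complete sequences of integers, \emph{Amer. Math. Monthly} \textbf{68} (1961), 557--560.

\bibitem{CY}
Y.~Caro and R.~Yuster, Large disjoint subgraphs with the same order and size, \emph{European J. Combin.} \textbf{30} (2009), 813--821.

\end{thebibliography}

\end{document}
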